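\documentclass[10pt]{article}
\usepackage{amsmath, amssymb, amsfonts, amsthm}
\title{Exponential LEF growth and prescribed\\ residual finiteness growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{propn}[thm]{Proposition}
\newtheorem{coroll}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmrk}[thm]{Remark}
\newtheorem{qu}[thm]{Question}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}

\maketitle

\begin{abstract}
For every nondecreasing function $f$ growing at least exponentially, we construct a $2$-generated residually finite group whose LEF growth is exponential and whose full residual finiteness growth is $f$, up to a factor of two. This lowers a doubly exponential bound of Bradford to the smallest value possible for groups of exponential word growth. We also prescribe the two growth functions simultaneously. For sufficiently regular functions which are at least exponential, the only relation between them is the obvious inequality. Whether groups of intermediate word growth can have still smaller LEF growth remains open.
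\end{abstract}

\section{Introduction}

Let $\Gamma$ be a group with a finite generating set $S$, and let $B_S(n)$ be the ball of radius $n$ in the word metric. A \emph{local embedding} of $B_S(n)$ into a group $Q$ is an injection $\pi$ satisfying $\pi(gh)=\pi(g)\pi(h)$ whenever $g,h,gh\in B_S(n)$. The group $\Gamma$ is \emph{LEF} if each ball has a local embedding into a finite group. The least order of such a group is the \emph{LEF growth} $\LL_\Gamma^S(n)$, introduced in \cite{ArzChe} and, in an equivalent form, in \cite{BoRaStud}. If $\Gamma$ is residually finite, one may also require $\pi$ to be the restriction of a homomorphism. The least order is then the \emph{full residual finiteness growth} $\RR_\Gamma^S(n)$ of \cite{BoRaMcR}. We compare functions up to rescaling of the argument, using the symbols $\preceq$ and $\approx$ defined below, and so we usually omit $S$.

One always has $\LL_\Gamma\leq\RR_\Gamma$, and the two functions are equivalent when $\Gamma$ is finitely presented. In general they can be far apart. Bradford \cite[Theorem 1.1]{Brad} proved that there is a class $\mathcal C$ of $2$-generated residually finite groups, and a single function $f_0$, such that:
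\begin{itemize}
\item[(A)] every $f:\NN\to\NN$ satisfies $f\preceq\RR_\Gamma$ for some $\Gamma\in\mathcal C$;
\item[(B)] every $\Gamma\in\mathcal C$ satisfies $\LL_\Gamma\preceq f_0$.
\end{itemize}
His bound is $f_0(n)=\exp(\exp(n))$. Our main result replaces it by $\exp(n)$, and replaces the lower bound in (A) by a determination of $\RR_\Gamma$.

\begin{thm}\label{MainThm}
Let $f:\NN\to\NN$ be nondecreasing, with $\exp(n)\preceq f$. There is a residually finite group $\Gamma_f$, with a generating pair $S$, such that:
\begin{itemize}
\item[(i)] $2^{\lfloor n/2\rfloor}\leq\LL_{\Gamma_f}^S(n)\leq 2^{15n}$ for all $n$, so that $\LL_{\Gamma_f}\approx\exp(n)$;
\item[(ii)] $\RR_{\Gamma_f}\approx 2^{\lfloor\log_2 f\rfloor}$, so that $f/2\preceq\RR_{\Gamma_f}\preceq f$;
\item[(iii)] $\Gamma_f$ is a central extension of the lamplighter group $C_2\wr\ZZ$ by an elementary abelian $2$-group, and is residually a finite $2$-group.
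\end{itemize}
\end{thm}

Any function is bounded above by one to which Theorem \ref{MainThm} applies, so we obtain the following.

\begin{coroll}\label{MainCor}
There is a class of $2$-generated centre-by-metabelian groups satisfying \textup{(A)} and \textup{(B)} with $f_0(n)=\exp(n)$.
\end{coroll}

In (ii) we have $\RR_{\Gamma_f}\approx f$ as soon as $2f\preceq f$. For general $f$ some loss is unavoidable (Remark \ref{PrimeRmrk}). In Corollary \ref{MainCor}, ``centre-by-metabelian'' cannot be replaced by ``metabelian''. The function $f_0$ is optimal for every class containing a group of exponential word growth, and for every class of elementary amenable groups satisfying (A); see Section \ref{OptSect}. We do not prove that it is optimal among all classes. A better class would contain groups of intermediate LEF growth, whose existence is an open problem \cite[Question 7.3]{Brad}.

Bradford's examples are the groups of Bou-Rabee and Seward \cite{BoRaSewa}, which are subgroups of products of alternating groups. In \cite{BradSpec} he modified them to obtain $\RR_\Gamma\approx f$ under the hypothesis $f(n)^n\preceq f(n)$, which excludes all the functions $\exp(n^k)$. The LEF growth of the modified groups is estimated in \cite{BradStab}, where its distance from $\RR_\Gamma$ is applied to permutation stability. For those groups, replacing each of the $O(n)$ alternating factors visible in $B_S(n)$ by one of degree $O(n)$ gives a bound of the form $\exp(n^2\log n)$. For the related problem of separating a single element from the identity, Darbinyan \cite{Darb} realizes all nondecreasing functions above $\exp(\epsilon n\log n)$ in soluble groups of derived length three.

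Our groups are instead central quotients of a group of P. Hall \cite{Hall}. Vandeputte \cite{VandHall} has studied other separability properties of such quotients, and we share with his work the observation that a finite quotient forces the commutators of lamps to be periodic. We describe these commutators by a linear map $\chi$ on a polynomial ring $\FF_2[y]$. A ball of radius $n$ depends only on the values of $\chi$ in degree $O(n)$, so truncating $\chi$ gives small local embeddings. On the other hand, we arrange that $\chi(y^r)=\chi(y^d)$ with $d$ much larger than $r$. This central element is short, yet it survives only in finite quotients of order at least $2^{2d}$. The smallest quotients can be computed exactly.

Theorem \ref{MainThm} also allows us to prescribe both functions at once. A result of this kind for residual finiteness growth and conjugacy separability growth appears in \cite{VandSpec}.

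\begin{thm}\label{JointThm}
Let $\lambda,\rho:\NN\to\NN$ be nondecreasing, with $\exp(n)\preceq\lambda\preceq\rho$. Suppose that one of the following holds:
\begin{itemize}
\item[(a)] $\lambda\preceq\exp(\exp(n))$;
\item[(b)] $\lambda\approx\LL_G$ for some finitely generated LEF group $G$, and $\lambda(n)^n\preceq\lambda(n)$.
\end{itemize}
Then there are a finitely generated residually finite group $\Gamma$ and a constant $C$ with
\[
\lambda\preceq\LL_\Gamma\preceq\lambda^C\qquad\text{and}\qquad\rho\preceq\RR_\Gamma\preceq\lambda^C\rho .
\]
\end{thm}

The group $G$ in (b) need not be residually finite. Some restriction on $\lambda$ is necessary, since there is a universal upper bound on LEF growth \cite[Theorem 1.4]{Brad}. For regular functions we obtain a characterization of the pairs which occur.

\begin{coroll}\label{JointCor}
Let $\lambda,\rho\succeq\exp(n)$ be nondecreasing. Suppose that $\lambda^2\preceq\lambda$, that $\rho^2\preceq\rho$, and that $(\log\log\lambda(n))/n$ is eventually monotone. The following are equivalent:
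\begin{itemize}
\item[(i)] some finitely generated residually finite group $\Gamma$ has $\LL_\Gamma\approx\lambda$ and $\RR_\Gamma\approx\rho$;
\item[(ii)] $\lambda\preceq\rho$, and $\lambda$ is equivalent to the LEF growth of some finitely generated group.
\end{itemize}
\end{coroll}

Section \ref{PrelimSect} restates LEF growth in terms of relations. We prove Theorem \ref{MainThm} in Section \ref{HallSect}, and Theorem \ref{JointThm} and Corollary \ref{JointCor} in Section \ref{JointSect}. Section \ref{OptSect} concerns the optimality of Corollary \ref{MainCor}, and we finish with some questions.

\subsection*{Basic notation and terminology}

We take $\NN=\{1,2,\ldots\}$. For functions on $\NN$, we write $f\preceq g$ if there is $C\in\NN$ with $f(n)\leq g(Cn)$ for all $n$, and $f\approx g$ if $f\preceq g$ and $g\preceq f$. If $g$ is nondecreasing and unbounded, it suffices to check the inequality for large $n$. Actions are on the left, and wreath products are restricted and regular. Numbered references to \cite{Brad} follow its arXiv version.

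\section{Preliminaries}\label{PrelimSect}

\subsection{Finite models}

Let $\Gamma$ be generated by a finite set $S$. An \emph{$S$-marked} group is a group with a map from $S$ into it, so that words in $S^{\pm1}$ can be evaluated there.

\begin{defn}
An $S$-marked group $Q$ is an \emph{$n$-model} of $\Gamma$ if the same words of length at most $n$ are trivial in $Q$ and in $\Gamma$. We write $\MM_\Gamma(n)$ for the least order of a finite $n$-model.
\end{defn}

The next lemma is a form of the description of LEF growth by marked groups in \cite[Section 2]{Brad}.

\begin{lem}\label{ModelLem}
$\MM_\Gamma(n)\leq\LL^S_\Gamma(n)\leq\MM_\Gamma(3n)$.
\end{lem}

\begin{proof}
If $\pi:B_S(n)\to Q$ is a local embedding, induction on length gives $\pi(w)=w(\pi(S))$ for all words $w$ of length at most $n$. As $\pi$ is injective, $Q$ is an $n$-model. Conversely, given a $3n$-model $Q$, send $g\in B_S(n)$ to the value in $Q$ of a word of length at most $n$ representing $g$. Words of length at most $2n$ show that this map is well defined and injective, and words of length at most $3n$ show that it is multiplicative.
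\end{proof}

Our lower bounds for LEF growth use a variant of the argument for wreath products in \cite[Theorem 3.4]{Brad}.

\begin{lem}\label{CommLem}
Let $x_1,\ldots,x_N,y_1,\ldots,y_N\in B_S(n)$, and suppose that $x_i$ commutes with $y_j$ if and only if $i\neq j$. Then $\MM_\Gamma(4n)\geq2^N$.
\end{lem}

\begin{proof}
Evaluate shortest words for these elements in a $4n$-model. There $y_i$ centralizes $\langle x_1,\ldots,x_{i-1}\rangle$ but not $x_i$. Hence the subgroups $\langle x_1,\ldots,x_i\rangle$, for $0\leq i\leq N$, form a strictly increasing chain.
\end{proof}

\subsection{Subgroups and products}

If $\Delta\leq\Gamma$ is finitely generated, restriction gives $\LL_\Delta\preceq\LL_\Gamma$ and $\RR_\Delta\preceq\RR_\Gamma$. Taking products of maps gives $\LL_{\Gamma\times\Delta}\preceq\LL_\Gamma\LL_\Delta$ and $\RR_{\Gamma\times\Delta}\preceq\RR_\Gamma\RR_\Delta$ for any two finitely generated residually finite groups.

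The \emph{diagonal product} of a family $(E_j)$ of $S$-marked groups is the subgroup of $\prod_jE_j$ generated by the diagonal images of the elements of $S$. A word is trivial in it exactly when it is trivial in every $E_j$. It is residually finite if every $E_j$ is.

\section{Central extensions of the lamplighter group}\label{HallSect}

\subsection{The construction}

Let $\Lambda=\FF_2[t,t^{-1}]$, with the involution $h\mapsto\bar h$ given by $t\mapsto t^{-1}$. Write $\Lambda=\Lambda_0\oplus\Lambda_1$, and correspondingly $h=h_0+h_1$, for the decomposition into even and odd powers of $t$. Put
\[
y=t+t^{-1}=t^{-1}(1+t)^2 .
\]
The fixed ring of the involution is $\FF_2[y]$. For $k\geq1$, the element $t^k+t^{-k}$ is a polynomial in $y$ of degree $k$ with no constant term. Thus $h+\bar h\in y\FF_2[y]$ for all $h\in\Lambda$. Also $y^m$ lies in $\Lambda_0$ or $\Lambda_1$ according to the parity of $m$.

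Let $Z$ be an $\FF_2$-vector space. Call a linear map $\chi:\FF_2[y]\to Z$ \emph{odd} if it is surjective and $\chi(y^m)=0$ for every even $m\geq0$. Such a map defines a symmetric bilinear map
\[
\omega:\Lambda\times\Lambda\to Z,\qquad\omega(h,h')=\chi(h\bar h'+\bar hh').
\]
It satisfies $\omega(th,th')=\omega(h,h')$, and it vanishes on $\Lambda_0\times\Lambda_0$ and on $\Lambda_1\times\Lambda_1$. Let $N$ be the set $\Lambda\times Z$ with the group law
\[
(h,z)(h',z')=\big(h+h',\;z+z'+\omega(h_1,h_0')\big).
\]
The subgroup $Z=\{0\}\times Z$ is central, and the commutator of $(h,z)$ and $(h',z')$ is $\omega(h,h')$. The formula
\[
\tau(h,z)=\big(th,\;z+\omega(h_0,h_1)\big)
\]
defines an automorphism of $N$. Indeed, both $\tau\big((h,z)(h',z')\big)$ and $\tau(h,z)\tau(h',z')$ have second coordinate
\[
z+z'+\omega(h_0,h_1)+\omega(h_0',h_1')+\omega(h_0,h_1').
\]
Note that $\tau^2(h,z)=(t^2h,z)$.

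Set $\Gamma(\chi)=N\rtimes\langle\tau\rangle$, with $\langle\tau\rangle$ infinite cyclic, and let $a=(1,0)$. The elements $a_i=\tau^ia\tau^{-i}=(t^i,0)$ satisfy
\begin{equation}\label{CommEqn}
a_i^2=1,\qquad[a_i,a_j]=\chi(t^{i-j}+t^{j-i}).
\end{equation}
These commutators span $Z$, so $S=\{a,\tau\}$ generates $\Gamma(\chi)$. The subgroup $Z$ is central in $\Gamma(\chi)$, with quotient $\Lambda\rtimes\ZZ=C_2\wr\ZZ$.

\subsection{Local embeddings}

For $d\in\NN$ put
\[
e(d)=2d+\lceil\log_2(2d)\rceil .
\]

\begin{lem}\label{QuotLem}
Suppose that $Z$ is finite and that $\chi(y^m)=0$ for all $m>d$. Then $\Gamma(\chi)$ has a quotient of order $|Z|\,2^{e(d)}$ which is a $(2d-1)$-model.
\end{lem}

\begin{proof}
Let $I=y^d\Lambda=(1+t)^{2d}\Lambda$. If $h\in I$, then $h_0,h_1\in I$. For $u,h'\in\Lambda$ we have
\begin{equation}\label{RadEqn}
\omega(y^du,h')=\chi\big(y^d(u\bar h'+\bar uh')\big)\in\chi\big(y^{d+1}\FF_2[y]\big)=0 .
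\end{equation}
Therefore $K_0=I\times\{0\}$ is a central, $\tau$-invariant subgroup of $N$, of index $|Z|2^{2d}$. Let $T=2^{\lceil\log_2(2d)\rceil}$. Then $T$ is even and $t^T+1=(1+t)^T\in I$, so $\tau^T$ acts trivially on $N/K_0$. It follows that $K=K_0\langle\tau^T\rangle$ is normal in $\Gamma(\chi)$, of index $|Z|2^{e(d)}$.

Suppose that $g\in K$ has length less than $2d$. Its $\tau$-exponent is a multiple of $T\geq2d$, so is zero. Hence $g=(h,0)$ with $h\in I$. The exponents occurring in $h$ differ by less than $2d$, while $(1+t)^{2d}$ divides $h$. So $h=0$ and $g=1$.
\end{proof}

\begin{lem}\label{CollectLem}
Let $w$ be a word of length at most $n$ which is trivial in $C_2\wr\ZZ$. There is $p_w\in\FF_2[y]$, of degree at most $n$, such that $w=\chi(p_w)$ in $\Gamma(\chi)$ for every odd map $\chi$.
\end{lem}

\begin{proof}
The word $w$ can be rewritten as a product of elements $a_i$, whose indices differ by at most $n$, with each index occurring an even number of times. Sort the factors by index and cancel them, using (\ref{CommEqn}).
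\end{proof}

\begin{propn}\label{LEFProp}
For every odd map $\chi$ we have $2^{\lfloor n/2\rfloor}\leq\LL^S_{\Gamma(\chi)}(n)\leq2^{15n}$.
\end{propn}

\begin{proof}
The $2^k$ words $a^{\epsilon_1}\tau\cdots a^{\epsilon_k}\tau$, with $\epsilon_i\in\{0,1\}$, are distinct in $C_2\wr\ZZ$. This gives the lower bound.

For the upper bound, define $\chi'(y^m)=\chi(y^m)$ for $m\leq n$ and $\chi'(y^m)=0$ for $m>n$. This is an odd map onto a space of dimension at most $n$. By Lemma \ref{CollectLem}, $\Gamma(\chi')$ is an $n$-model of $\Gamma(\chi)$. Lemma \ref{QuotLem}, applied to $\chi'$ with $d=n$, now gives $\MM_{\Gamma(\chi)}(n)\leq2^{n+e(n)}\leq2^{5n}$. Apply Lemma \ref{ModelLem}.
\end{proof}

\subsection{Finite quotients}

We now specialize $\chi$. Let $X\subseteq\NN$ be an infinite set of integers congruent to $1$ modulo $4$, and let $\delta:X\to\NN$ be an injection. Assume that:
\begin{itemize}
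\item[(D1)] for each $r\in X$, either $\delta(r)=r$, or else $\delta(r)>r$ and $\delta(r)\equiv3\pmod4$;
\item[(D2)] the set $X\cup\delta(X)$ has density zero in $\NN$.
\end{itemize}
The sets $\{r,\delta(r)\}$ are then pairwise disjoint and consist of odd integers. Let $Z$ have basis $(z_r)_{r\in X}$, and define an odd map by
\[
\chi(y^m)=\begin{cases}z_r&\text{if }m\in\{r,\delta(r)\}\text{ for some }r\in X,\\0&\text{otherwise.}\end{cases}
\]
Write $\Gamma=\Gamma(\chi)$. For an integer $x\geq\min X$, let $Z_x$ be the span of the $z_r$ with $r\leq x$, and put
\[
k(x)=\dim Z_x,\qquad d(x)=\max\{\delta(r):r\in X,\ r\leq x\}.
\]

\begin{propn}\label{UpperProp}
If $2n\leq x$ and $n<d(x)$, then $\Gamma$ has a quotient of order $2^{k(x)+e(d(x))}$ into which $B_S(n)$ injects. In particular, $\Gamma$ is residually a finite $2$-group.
\end{propn}

\begin{proof}
The coordinate projection $\pi:Z\to Z_x$ induces an epimorphism $\Gamma\to\Gamma(\pi\chi)$. If $\chi(y^m)=z_r$, then $r\leq m$, so $\chi$ maps polynomials of degree at most $2n$ into $Z_x$. By Lemma \ref{CollectLem}, $\Gamma(\pi\chi)$ is a $2n$-model of $\Gamma$. Since $\pi\chi(y^m)=0$ for $m>d(x)$, and $2n\leq2d(x)-1$, Lemma \ref{QuotLem} provides the required quotient. The last assertion holds because $d(x)\to\infty$.
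\end{proof}

The next lemma shows that no smaller quotient will do. A finite quotient may impose linear relations between the $z_r$, and condition (D2) is what prevents it from gaining anything in this way.

\begin{lem}\label{DepthLem}
Let $\varphi:\Gamma\to Q$ be an epimorphism onto a finite group, and suppose that $\varphi(z_r)\neq1$. Then $|Q|\geq|\varphi(Z)|\,2^{e(\delta(r))}$.
\end{lem}

\begin{proof}
Choose a linear functional $\psi:Z\to\FF_2$ which vanishes on $Z\cap\ker\varphi$ and has $\psi(z_r)=1$. Let
\[
J=\{h\in\Lambda:\psi\omega(h,h')=0\text{ for all }h'\in\Lambda\}.
\]
This is an ideal, since $\omega$ is $t$-invariant. If $\varphi(h,z)\in\varphi(Z)$, then $\varphi(h,z)$ is central in $Q$, so $h\in J$. Hence
\begin{equation}\label{OntoEqn}
\varphi(N)/\varphi(Z)\text{ maps onto }\Lambda/J .
\end{equation}
In particular $J$ contains a nonzero element $h$, and so it contains the nonzero element $P=h\bar h$ of $\FF_2[y]$. For all $i\geq0$,
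\[
0=\psi\omega(y^iP,t)=\psi\chi(y^{i+1}P).
\]
Thus the sequence $s_m=\psi\chi(y^m)$ satisfies a nontrivial linear recurrence over $\FF_2$, and is eventually periodic. Its support has density zero by (D2), so it is eventually zero. Let $D$ be the largest index with $s_D=1$. As $s_{\delta(r)}=1$, we have $D\geq\delta(r)$.

The calculation (\ref{RadEqn}), applied to $\psi\chi$, shows that $y^D\in J$. On the other hand
\[
\psi\omega\big((1+t)y^{D-1},1\big)=\psi\chi(y^D)=1 .
\]
So $J$ contains $(1+t)^{2D}$ but not $(1+t)^{2D-1}$. Since $1+t$ is a prime of the principal ideal domain $\Lambda$, we get $J=(1+t)^{2D}\Lambda$. By (\ref{OntoEqn}), $|\varphi(N)|\geq|\varphi(Z)|2^{2D}$.

Finally let $T=[Q:\varphi(N)]$. Then $\varphi(\tau^T)\in\varphi(N)$, so $\varphi(\tau^Ta\tau^{-T}a^{-1})\in\varphi(Z)$, and therefore $t^T+1\in J$. The multiplicity of $1+t$ in $t^T+1$ is the largest power of two dividing $T$. Hence $T\geq2^{\lceil\log_2(2D)\rceil}$, and $|Q|\geq|\varphi(Z)|2^{e(D)}$. As $e$ is increasing, the result follows.
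\end{proof}

\begin{propn}\label{LowerProp}
We have $Z_x\subseteq B_S(8x)$, and $\RR_\Gamma^S(8x)\geq2^{k(x)+e(d(x))}$.
\end{propn}

\begin{proof}
Each $z\in Z_x$ equals $\chi(p)$, where $p$ is a sum of odd powers $y^r$ with $r\leq x$. Write $p=g+\bar g$, where $g$ is a sum of distinct $t^i$ with $i$ odd and $0<i\leq x$. Then $z=\omega(1,g)$ is the commutator of $a$ and $(g,0)$. The latter is the product of the corresponding $a_i$. Taken in increasing order of $i$, this product has length at most $3x$. So $z$ has length at most $6x+2\leq8x$.

An epimorphism $\varphi$ onto a finite group which is injective on $B_S(8x)$ therefore has $|\varphi(Z)|\geq2^{k(x)}$. Apply Lemma \ref{DepthLem} to the element $r\leq x$ of $X$ with $\delta(r)=d(x)$.
\end{proof}

\subsection{Choosing the parameters}

It remains to make $k(x)+e(d(x))$ follow $\log_2f$. We use $d(x)$ for large increments and $k(x)$ for the remainder.

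\begin{proof}[Proof of Theorem \ref{MainThm}]
Choose $C_0\in\NN$ with $f(C_0n)\geq2^{4n}$ for all $n$. For $j\geq7$ put
\[
\nu_j=\lfloor\log_2f(2^jC_0)\rfloor\geq2^{j+2}.
\]
Start with $k_6=0$, $d_6=3$ and $\nu_6=e(3)=9$. We define $k_j$ and $d_j\equiv3\pmod4$ recursively, so that
\[
k_j+e(d_j)=\nu_j .
\]
If $\nu_j=\nu_{j-1}$, set $k_j=k_{j-1}$ and $d_j=d_{j-1}$. Otherwise let $d_j$ be the largest $d\equiv3\pmod4$ with $k_{j-1}+e(d)<\nu_j$, and set $k_j=\nu_j-e(d_j)$. In this second case $d_j\geq d_{j-1}$, and
\[
1\leq k_j-k_{j-1}\leq e(d_j+4)-e(d_j)\leq9 .
\]
Thus $k_j\leq9j$. For $j\geq7$ it follows that
\[
e(d_j)\geq2^{j+2}-9j>2^{j+1}+j+1=e(2^j),
\]
so $d_j>2^j$. In particular $d_7>d_6$.

For each $j\geq7$, place in $X$ exactly $k_j-k_{j-1}$ integers from $(2^{j-1},2^j]$ which are congruent to $1$ modulo $4$. There are at least $16$ to choose from. If $d_j>d_{j-1}$, then at least one integer is chosen, and we set $\delta(r)=d_j$ for one of them. For all other $r\in X$ set $\delta(r)=r$. The set $X$ is infinite, $\delta$ is injective, and (D1) holds. Since $d_i>2^i$ for $i\geq7$, the set $X\cup\delta(X)$ has at most $10j$ elements up to $2^j$, which gives (D2). By construction $k(2^j)=k_j$ and $d(2^j)=d_j$.

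Let $\Gamma_f$ be the resulting group. Propositions \ref{UpperProp} and \ref{LowerProp} give
\[
\RR^S_{\Gamma_f}(2^{j-1})\;\leq\;2^{\lfloor\log_2f(2^jC_0)\rfloor}\;\leq\;\RR^S_{\Gamma_f}(2^{j+3})\qquad(j\geq7).
\]
As both functions are nondecreasing, this proves (ii). Part (i) is Proposition \ref{LEFProp}, and (iii) follows from the construction and Proposition \ref{UpperProp}.
\end{proof}

\begin{rmrk}\label{PrimeRmrk}
\normalfont
Not every nondecreasing $f\succeq\exp(n)$ is equivalent to a function $\RR_\Gamma$. Take increasing primes $p_k\geq\exp((k+1)!)$, and let $f(n)=p_k$ for $k!\leq n<(k+1)!$. Suppose that $\RR_\Gamma\approx f$, with constant $C$. For large $k$,
\[
p_k=f(k!)\leq\RR_\Gamma(Ck!)\leq f(C^2k!)=p_k .
\]
So $B_S(2)$ injects into a cyclic quotient, and $\Gamma$ is abelian. But then $\RR_\Gamma$ is polynomially bounded, a contradiction.
\end{rmrk}

\section{Prescribing both growth functions}\label{JointSect}

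We first construct residually finite groups for which both functions are close to $\lambda$. A direct product with a group from Theorem \ref{MainThm} will then raise $\RR$ to the required size.

\subsection{The range up to doubly exponential growth}

We use a diagonal product of wreath products in which two non-commuting lamps are placed far apart, as in the constructions of Brieussel and Zheng \cite{BriZhe}.

Let $H=\langle b,\sigma\mid\sigma b\sigma^{-1}=b^2\rangle$. Its elements are uniquely of the form $b^u\sigma^i$, with $u\in\ZZ[1/2]$ and $i\in\ZZ$. Let $W=C_2\wr H$, generated by $S=\{b,\sigma,c\}$, where $c$ is the lamp at the identity. Write $c_g=gcg^{-1}$.

\begin{lem}\label{WLem}
$\RR_W\preceq\exp(n)$.
\end{lem}

\begin{proof}
Let $q=2^k$ and $\alpha,v\in\FF_q^\times$. Let $b$, $\sigma$ and $c$ act on $\FF_q$ by
\[
\xi\mapsto\alpha\xi,\qquad\xi\mapsto\xi^2,\qquad\xi\mapsto\xi+v .
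\]
The relation of $H$ holds. For $g=b^u\sigma^i$, the element $c_g$ acts as translation by $\alpha^uv^{2^i}$, which makes sense since $2$ is invertible modulo $q-1$. We obtain a homomorphism from $W$ to the group of semilinear affine maps of $\FF_q$, which has order at most $q^3$.

Let $1\neq w\in B_S(2n)$. Write $w=\big(\prod_{g\in F}c_g\big)b^{u_0}\sigma^{i_0}$. The element $b^{u_0}\sigma^{i_0}$, and every element of $F$, has the form $b^u\sigma^i$ with $|i|\leq2n$, $4^nu\in\ZZ$ and $|u|\leq2n4^n$. If $i_0\neq0$, then $w$ acts nontrivially provided $k>2n$. If $i_0=0$, then $w$ acts nontrivially provided $P_w(\alpha,v)\neq0$, where
\[
P_w(\alpha,v)=\begin{cases}\alpha^{4^nu_0}+1&\text{if }u_0\neq0,\\[2pt]\sum_{b^u\sigma^i\in F}\alpha^{4^nu}v^{2^{i+2n}}&\text{if }u_0=0.\end{cases}
\]
Each $P_w$ is a nonzero Laurent polynomial over $\FF_2$, with exponents of absolute value at most $2n16^n$, and there are at most $7^{2n}$ of them. Their product is nonzero, with exponents of absolute value at most $2^{Cn}$ for an absolute constant $C\in\NN$, which we take to be at least $2$. For $k=Cn+2$ the product does not vanish identically on $(\FF_q^\times)^2$. A point where it is nonzero gives a homomorphism which is injective on $B_S(n)$.
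\end{proof}

\begin{propn}\label{SmallProp}
Let $\lambda$ be nondecreasing, with $\exp(n)\preceq\lambda\preceq\exp(\exp(n))$. There are a finitely generated residually finite group $\Delta$ and a constant $C$ with $\lambda\preceq\LL_\Delta\leq\RR_\Delta\preceq\lambda^C$.
\end{propn}

\begin{proof}
Choose $j_0\geq1$ such that $4\log_2\lambda(n)\leq2^{2^{j_0}n}$ for all $n$. For $j\geq j_0$ put
\[
\ell_j=2^j,\qquad N_j=\max\{\ell_j,\;4\log_2\lambda(2^{j-j_0})\},
\]
so that $\ell_j\leq N_j\leq2^{\ell_j}$. Let $k\geq0$ be least with $2^k\ell_j\geq N_j$. Then $k<\ell_j$, so $k=\sum_{i\in I}2^i$ for some $I\subseteq\{0,\ldots,j-1\}$. The integer
\[
m_j=\prod_{i\in I}\big(2^{2^i}+1\big)
\]
divides $2^{\ell_j}-1$, and satisfies $2^k\leq m_j<2^{k+1}$. Hence $H$ has a quotient $H_j=(\ZZ/m_j\ZZ)\rtimes(\ZZ/\ell_j\ZZ)$, with
\[
N_j\leq|H_j|\leq4N_j .
\]
The element $p_j=\sigma^{\ell_j/2}$ has order two in $H_j$. Mark $E_j=\Sym(3)\wr H_j$ by sending $b$ and $\sigma$ to their images in $H_j$, and $c$ to the configuration with value $(1\,2)$ at the identity and $(2\,3)$ at $p_j$. In $E_j$ the $c_g$ are involutions, with $c_g$ supported on $\{g,gp_j\}$. Two of them, $c_g$ and $c_h$, commute unless $h=gp_j$ in $H_j$.

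Let $\mathcal J$ consist of $j_0$ and, recursively, of the first index at which $N_j$ has at least doubled since the previous member of $\mathcal J$. For each $i\geq j_0$,
\begin{equation}\label{DoubleEqn}
\max_{j\in\mathcal J,\,j\leq i}N_j\geq N_i/2,\qquad\sum_{j\in\mathcal J,\,j\leq i}N_j\leq2N_i .
\end{equation}
Let $\Delta$ be the diagonal product of $W$ and the $E_j$, for $j\in\mathcal J$. It is residually finite by Lemma \ref{WLem}.

For the upper bound, consider a word of length less than $\ell_j/2$ which is trivial in $W$. It can be rewritten as a product of conjugates $c_g$, each $g\in H$ occurring an even number of times. The $\sigma$-exponents of these $g$ differ by less than $\ell_j/2$. So the factors commute in $E_j$, and the word is trivial there. Given $n$, let $i\geq j_0$ be least with $2^i\geq4n$. The factors $E_j$ with $j>i$ are then not needed to separate the points of $B_S(n)$. Since $|E_j|\leq12^{|H_j|}$, the second inequality in (\ref{DoubleEqn}) gives
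\[
\RR_\Delta(n)\leq\RR_W(n)\prod_{j\in\mathcal J,\,j\leq i}|E_j|\leq\RR_W(n)\,12^{8N_i}.
\]
By Lemma \ref{WLem} and the assumption $\exp(n)\preceq\lambda$, we get $\RR_\Delta\preceq\lambda^C$ for some $C$.

For the lower bound, fix $j\in\mathcal J$ and let
\[
T=\{b^u\sigma^i:0\leq u<m_j,\ 0\leq i<\ell_j/2\},
\]
where $u$ and $i$ are integers. The pairs $\{g,gp_j\}$, for $g\in T$, partition $H_j$. The binary expansion of $u$ gives a word of length at most $3\ell_j$ for $b^u$. So for $g\in T$, the elements $c_g$ and $y_g=[c_g,c_{gp_j}]$ of $\Delta$ have length at most $36\ell_j$.

The element $y_g$ is trivial in $W$. It is trivial in $E_l$ for $l<j$, because $p_j=1$ in $H_l$. It is trivial in $E_l$ for $l>j$, because $p_j\neq p_l$ in $H_l$. In $E_j$ it is supported on $\{g,gp_j\}$, with a $3$-cycle at each point. Thus, for $g,h\in T$, the elements $c_h$ and $y_g$ commute in $\Delta$ if and only if $g\neq h$. Lemma \ref{CommLem} gives $\MM_\Delta(144\ell_j)\geq2^{|H_j|/2}$. By the first inequality in (\ref{DoubleEqn}),
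\[
\MM_\Delta(144\cdot2^i)\geq2^{N_i/4}\geq\lambda(2^{i-j_0})
\]
for all $i\geq j_0$. Hence $\lambda\preceq\LL_\Delta$.
\end{proof}

\subsection{Faster growth}

The diagonal product of a sequence of finite models of $G$ is residually finite, but it is not clear that its LEF growth is as large as that of $G$. We secure this by first passing to wreath products.

\begin{propn}\label{LargeProp}
For every finitely generated LEF group $G$ there is a finitely generated residually finite group $\Delta$ with
\[
\LL_G\preceq\LL_\Delta\leq\RR_\Delta\preceq\big(2\LL_G(n)\big)^n .
\]
\end{propn}

\begin{proof}
Let $S$ generate $G$, and for $j\geq1$ let $Q_j$ be a $3^j$-model of $G$ of least order. Mark $Q_j\wr C_2$ by $U=S\cup\{\epsilon\}$, where $S$ lies in the first coordinate and $\epsilon$ swaps the coordinates. Mark
\[
E_j=(Q_j\wr C_2)\wr(\ZZ/3^j\ZZ)
\]
by the elements of $U$, placed at the site $0$, together with the shift $\tau$. Let $\Delta$ be the diagonal product of the $E_j$.

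A word of length less than $3^j$ visits sites which differ by less than $3^j$. Hence $E_j$ is a $(3^j-1)$-model of $(G\wr C_2)\wr\ZZ$. Given $n$, let $i$ be least with $3^i>2n$, so that $3^i\leq6n$. All the $E_j$ with $j\geq i$ have the same relations of length at most $2n$. Therefore
\[
\RR_\Delta(n)\leq\prod_{j\leq i}|E_j|\leq\prod_{j\leq i}\big(2|Q_j|\big)^{2\cdot3^j}\leq\big(2\MM_G(6n)\big)^{18n},
\]
which gives the upper bound.

Now fix $j$ and put $m=3^{j-1}$. For $u\in U$ and $i\in\{1,2\}$, define
\[
y_{u,i}=u\,\tau^{im}u^{-1}\tau^{-im}\in\Delta .
\]
This element is trivial in $E_l$ for $l<j$. For $l\geq j$, the sites $0,m,2m$ of $E_l$ are distinct, and $y_{u,i}$ has value $u$ at $0$ and $u^{-1}$ at $im$. Checking in each $E_l$, we find that for $s\in S$,
\begin{equation}\label{NormEqn}
s\,y_{u,i}\,s^{-1}=y_{s,3-i}\,y_{u,i}\,y_{s,3-i}^{-1}.
\end{equation}
Let $w$ be a word in $S^{\pm1}$ of length at most $3^j$. If $w=1$ in $G$, then $w$ is trivial in $E_l$ for all $l\geq j$, so it commutes in $\Delta$ with every $y_{u,i}$. If $w\neq1$ in $G$, then $w\neq1$ in $Q_j$. In that case $w$ does not commute with $\epsilon$ in $Q_j\wr C_2$, so it does not commute with $y_{\epsilon,1}$ in $\Delta$.

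These statements, and the relations (\ref{NormEqn}), concern words of length at most $3^jC$, for an absolute constant $C$. They therefore hold in any finite $3^jC$-model $P$ of $\Delta$. Let $Y\leq P$ be generated by the $y_{u,i}$. By (\ref{NormEqn}) and finiteness, $S$ normalizes $Y$. A word $w$ as above acts trivially on $Y$ if and only if $w=1$ in $G$. So the image of $\langle S\rangle\leq P$ in $\Aut(Y)$ is a $3^j$-model of $G$. We conclude that $\MM_\Delta(3^jC)\geq\MM_G(3^j)$, and $\LL_G\preceq\LL_\Delta$ by Lemma \ref{ModelLem}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{JointThm}]
There is a finitely generated residually finite group $\Delta$ with $\lambda\preceq\LL_\Delta\leq\RR_\Delta\preceq\lambda^{C'}$ for some $C'$. In case (a) this is Proposition \ref{SmallProp}. In case (b) it follows from Proposition \ref{LargeProp}, since $(2\LL_G(n))^n\preceq\lambda(n)^n\preceq\lambda(n)$.

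Theorem \ref{MainThm} gives a group $\Gamma_{2\rho}$ with exponential LEF growth and $\rho\preceq\RR_{\Gamma_{2\rho}}\preceq2\rho$. Let $\Gamma=\Delta\times\Gamma_{2\rho}$. The inequalities for subgroups and products in Section \ref{PrelimSect} yield
\[
\lambda\preceq\LL_\Gamma\preceq\lambda^{C'}\exp(n),\qquad\rho\preceq\RR_\Gamma\preceq2\lambda^{C'}\rho .
\]
As $\exp(n)\preceq\lambda$, we may take $C=C'+1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{JointCor}]
Clearly (i) implies (ii). Assume (ii). If $(\log\log\lambda(n))/n$ is bounded above, then case (a) of Theorem \ref{JointThm} holds. Otherwise this ratio is eventually nondecreasing and tends to infinity. For large $n$ we then have
\[
\log\log\lambda(2n)\geq2\log\log\lambda(n)\geq\log\log\lambda(n)+\log n,
\]
so $\lambda(2n)\geq\lambda(n)^n$, and case (b) holds. Iterating $\lambda^2\preceq\lambda$ and $\rho^2\preceq\rho$ gives $\lambda^C\preceq\lambda$ and $\lambda^C\rho\preceq\rho$. The group from Theorem \ref{JointThm} therefore satisfies (i).
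\end{proof}

\section{Limits to further improvement}\label{OptSect}

The LEF growth of a group is at least its word growth, so an improvement to Corollary \ref{MainCor} must come from groups of subexponential word growth. The best-known example of intermediate growth does not provide one.

\begin{propn}\label{GrigProp}
If a finitely generated LEF group $\Gamma$ contains the first Grigorchuk group $\mathfrak G$, then $\exp(n)\preceq\LL_\Gamma$.
\end{propn}

\begin{proof}
We may assume $\Gamma=\mathfrak G$. We use the following standard facts \cite[Chapter VIII]{delaHar}. The group $\mathfrak G$ acts transitively on each level of the binary tree. It has a nonabelian subgroup $K$, and an endomorphism $\theta$ preserving $K$, such that for $g\in K$ the element $\theta(g)$ acts as $g$ on the right subtree and trivially on the left. In the standard generators, $|\theta(g)|\leq2|g|+1$.

Fix non-commuting $x,y\in K$. Then $\theta^k(x)$ and $\theta^k(y)$ do not commute, have length $O(2^k)$, and are supported below a single vertex of level $k$. This vertex can be moved to any of the $2^k$ vertices of its level by an element of length less than $2^k$. Conjugating, we obtain $2^k$ non-commuting pairs of length $O(2^k)$, with different pairs having disjoint supports. Lemma \ref{CommLem} gives $\MM_{\mathfrak G}(2^kC)\geq2^{2^k}$ for a constant $C$.
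\end{proof}

\begin{propn}\label{OptProp}
Let $\mathcal C$ be a class of finitely generated residually finite groups satisfying \textup{(A)} and \textup{(B)}.
\begin{itemize}
\item[(i)] $\mathcal C$ contains uncountably many isomorphism types, and its members are not all metabelian.
\item[(ii)] If $\exp(n)\npreceq f_0$, then uncountably many members of $\mathcal C$ have intermediate word growth, and no member contains $\mathfrak G$. In particular, the members of $\mathcal C$ are not all elementary amenable.
\end{itemize}
\end{propn}

\begin{proof}
If $\Gamma_1,\Gamma_2,\ldots$ listed all the isomorphism types, then $f(n)=1+\max_{i\leq n}\RR_{\Gamma_i}(n^2)$ would violate (A). There are only countably many finitely generated metabelian groups \cite{Hall}, so (i) follows.

In (ii), no member of $\mathcal C$ has exponential word growth, and none contains $\mathfrak G$ by Proposition \ref{GrigProp}. Groups of polynomial growth are virtually nilpotent \cite{Gromov}, so there are only countably many of them. All the other members have intermediate growth. Finally, no elementary amenable group has intermediate growth \cite{Chou}.
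\end{proof}

\section{Further Questions}

The main problem left open is whether Corollary \ref{MainCor} is optimal with no restriction on the class.

\begin{qu}
Can \textup{(A)} and \textup{(B)} hold for a function $f_0$ with $\exp(n)\npreceq f_0$?
\end{qu}

By Proposition \ref{OptProp}, a positive answer would give uncountably many groups of intermediate LEF growth. We know of no such group.

Theorem \ref{JointThm} is less precise than Theorem \ref{MainThm}, and above the doubly exponential range it needs a regularity hypothesis. The latter comes from the exponent $n$ in Proposition \ref{LargeProp}.

\begin{qu}
Given a finitely generated LEF group $G$, are there a finitely generated residually finite group $\Delta$ and a constant $C$ with $\LL_G\preceq\LL_\Delta\leq\RR_\Delta\preceq\LL_G^C$?
\end{qu}

\begin{thebibliography}{99}

\bibitem{ArzChe} G. Arzhantseva and P.-A. Cherix, \emph{Quantifying metric approximations of discrete groups}, arXiv:2008.12954.

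\bibitem{BoRaMcR} K. Bou-Rabee and D. B. McReynolds, \emph{Asymptotic growth and least common multiples in groups}, Bull. Lond. Math. Soc. 43 (2011), 1059--1068.

\bibitem{BoRaSewa} K. Bou-Rabee and B. Seward, \emph{Arbitrarily large residual finiteness growth}, J. Reine Angew. Math. 710 (2016), 199--204.

\bibitem{BoRaStud} K. Bou-Rabee and D. Studenmund, \emph{Full residual finiteness growths of nilpotent groups}, Israel J. Math. 214 (2016), 209--233.

\bibitem{Brad} H. Bradford, \emph{Quantifying local embeddings into finite groups}, arXiv:2104.07111.

\bibitem{BradSpec} H. Bradford, \emph{On the spectrum of residual finiteness growth functions}, arXiv:2402.03556.

\bibitem{BradStab} H. Bradford, \emph{Groups with arbitrarily poor permutation stability}, arXiv:2604.14903.

\bibitem{BriZhe} J. Brieussel and T. Zheng, \emph{Speed of random walks, isoperimetry and compression of finitely generated groups}, Ann. of Math. 193 (2021), 1--105.

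\bibitem{Chou} C. Chou, \emph{Elementary amenable groups}, Illinois J. Math. 24 (1980), 396--407.

\bibitem{Darb} A. Darbinyan, \emph{A robust family of residually finite groups; spectra of residual finiteness growth, computability properties, and other applications}, with an appendix by A. Darbinyan and E. Rauzy, arXiv:2508.11973.

\bibitem{Gromov} M. Gromov, \emph{Groups of polynomial growth and expanding maps}, Publ. Math. IH\'ES 53 (1981), 53--78.

\bibitem{Hall} P. Hall, \emph{Finiteness conditions for soluble groups}, Proc. London Math. Soc. (3) 4 (1954), 419--436.

\bibitem{delaHar} P. de la Harpe, \emph{Topics in Geometric Group Theory}, University of Chicago Press, 2000.

\bibitem{VandSpec} L. Vandeputte, \emph{Arbitrary residual finiteness and conjugacy separability growth}, arXiv:2410.11667.

\bibitem{VandHall} L. Vandeputte, \emph{Residual finiteness properties of some of Halls groups}, arXiv:2508.16452.

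\end{thebibliography}

\end{document}
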